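\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bJ}{\mathbb J}
\newcommand{\bP}{\mathbf P}
\newcommand{\dt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Strict separation and long-time behavior of a nonlocal Cahn--Hilliard equation with nonlocal dynamic boundary condition and arbitrary singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
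\maketitle

\begin{abstract}
\noindent
We study the nonlocal Cahn--Hilliard equation in two and three dimensions, with a nonlocal dynamic boundary condition of kinetic rate $1/L$. For every $L\in[0,+\infty)$, weak solutions separate instantaneously from the pure phases. This needs no growth condition on the singular potentials and no relation between them, and it includes the open case $L=0$. For the logarithmic potential the separation grows at least linearly for small times, which is optimal. Under the same general assumptions we construct exponential attractors that depend H\"older continuously on $L$. For analytic potentials every solution converges uniformly to an equilibrium, with a rate. Analyticity cannot be removed: we construct smooth potentials on a disk for which an open set of initial data of zero mass produces non-convergent solutions.
\end{abstract}

\section{Introduction}

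Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain with boundary $\Gamma$. We consider the equation
\begin{equation}\label{CH}
\partial_t\varphi=\Delta\mu,\qquad \mu=a_\Omega\varphi-J*\varphi+F'(\varphi)\qquad\text{in }\Omega\times(0,+\infty),
\end{equation}
with the dynamic boundary condition
\begin{equation}\label{BC}
\partial_t\psi=\Delta_\Gamma\theta-\partial_{\mathbf n}\mu,\quad
\theta=a_\Gamma\psi-K\circledast\psi+G'(\psi),\quad
L\partial_{\mathbf n}\mu=\theta-\mu\quad\text{on }\Gamma\times(0,+\infty),
\end{equation}
and the initial condition
\begin{equation}\label{IC}
(\varphi,\psi)|_{t=0}=(\varphi_0,\psi_0).
\end{equation}
Here $\varphi,\psi$ are the bulk and surface phase fields, $\mu,\theta$ are their chemical potentials, and $L\in[0,+\infty)$. The convolutions $*$ and $\circledast$ are taken over $\Omega$ and $\Gamma$, and $a_\Omega=J*1$, $a_\Gamma=K\circledast1$. The derivatives of the potentials $F,G$ blow up at the pure phases $\pm1$. The main example is the logarithmic potential, whose convex part has derivative $\Theta\artanh s$ with $\Theta>0$. The system conserves the total mass and dissipates the energy
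\begin{align*}
E(\varphi,\psi)&=\frac14\iint_{\Omega\times\Omega}J(x-y)|\varphi(x)-\varphi(y)|^2+\int_\Omega F(\varphi)\\
&\quad+\frac14\iint_{\Gamma\times\Gamma}K(x-y)|\psi(x)-\psi(y)|^2+\int_\Gamma G(\psi).
\end{align*}

Equation \eqref{CH} goes back to Giacomin and Lebowitz \cite{GL}. Under the Neumann condition $\partial_{\mathbf n}\mu=0$, its long-time behavior was studied in \cite{GG,GGG}. For singular potentials the key step is the strict separation property, namely that solutions keep a positive distance from $\pm1$ after any positive time. It was proved in two dimensions in \cite{GGG,GGG23,GP}, and in three dimensions by Poiatti \cite{Po} and Giorgini \cite{Gi}. These results prescribe how fast the derivatives of the potential blow up, and such conditions are still used in the recent work \cite{MT}.

The coupled problem \eqref{CH}--\eqref{IC} is due to Knopf and Signori \cite{KS}. Lv and Wu \cite{LW1} proved well-posedness for singular potentials. They obtained separation for $L>0$ and left the case $L=0$ open. The work closest to ours is their paper \cite{LW2}. It constructs global attractors for $L\ge0$, assuming in addition $J\in L^2$ when $L=0$. It also obtains exponential attractors and, for analytic potentials, convergence to equilibrium. These last two results require $L>0$, equal convex parts of $F$ and $G$, and the growth conditions (A7)--(A9) of \cite{LW2} (only (A7) if $d=2$).

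We show that, of all these additional hypotheses, analyticity is the only one that is needed.

\begin{itemize}
\item[(1)] \textbf{Strict separation} (Theorem \ref{T1}). We bound the chemical potentials in $L^\infty$, locally uniformly in $L\ge0$. Instead of truncating the phase field, we compare the solution with a barrier whose size does not depend on the singularity of $F$ and $G$. The barrier is controlled by a maximum estimate (Lemma \ref{max}). Its proof combines the Lewy--Stampacchia inequality \cite{LS} and Stampacchia's iteration with an energy estimate of the kind behind the duality method of Pierre and Schmitt \cite{PS}.

\item[(2)] \textbf{Exponential attractors} (Theorem \ref{T2}). They exist for all $L\ge0$ and are H\"older continuous in $L$. As in \cite{GG,LW2}, we use short trajectories \cite{MP}. The continuity argument follows ideas of \cite{EMZ}. For the local equation with regular potentials, a robust family was constructed in \cite{GKY}.

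\item[(3)] \textbf{Convergence to equilibrium} (Theorem \ref{T3}). For analytic potentials and all $L\ge0$, Simon's method \cite{Si} gives convergence in $L^\infty$ with a rate.

\item[(4)] \textbf{Non-convergence} (Theorem \ref{T4}). Convergence can fail if $G$ is only $C^\infty$. We embed in the system a non-convergent planar gradient flow, in the spirit of Palis and de Melo \cite{PM}. Non-convergent solutions are known for semilinear heat equations with $x$-dependent nonlinearities \cite{PR,PoS}, and for a nonlocal equation without diffusion \cite{PP}. In our example the potentials do not depend on $x$, and non-convergence persists under small perturbations of the initial datum that preserve its mass.
\end{itemize}

\noindent\textbf{Outline of the paper.} Section 2 contains the setting and the statements. The four theorems are proved in Sections 3--6, in this order. The Appendix supplies some auxiliary estimates.

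\section{Main Results}

\subsection{Notation and preliminaries}

A pair $z=(z_\Omega,z_\Gamma)$ is treated as a single function on the disjoint union $X=\Omega\sqcup\Gamma$, with the measure $\mathrm dx\oplus\mathrm dS$. The measure of $D\subset X$ is $|D|$. We write $\cL^p=L^p(X)$, with norm $\|\cdot\|_p$ and, for $p=2$, inner product $(\cdot,\cdot)$. We put $\cH^s=H^s(\Omega)\times H^s(\Gamma)$, so that $\cH^1\subset\cL^6$. The mean of $z$ over $X$ is $\overline z$, and
\[
\bP z=z-\overline z,\qquad [z]=z_\Gamma-z_\Omega|_\Gamma,\qquad \hat t=\min\{t,1\}.
\]

Fix $m\in[0,1)$ and $L_*>0$. Unless stated otherwise, positive constants $c,C$ depend only on $\Omega,J,K,F,G,m,L_*$. They do not depend on $L\in[0,L_*]$ or on the solution.

Let $\cH^1_L=\cH^1$ for $L>0$, and $\cH^1_0=\{z\in\cH^1:[z]=0\}$. On $\cH^1_L$ define
\[
\fa_L(y,z)=\int_\Omega\nabla y_\Omega\cdot\nabla z_\Omega+\int_\Gamma\nabla_\Gamma y_\Gamma\cdot\nabla_\Gamma z_\Gamma+\frac1L\int_\Gamma[y][z],\qquad \fa_L(z)=\fa_L(z,z),
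\]
where the last integral is omitted if $L=0$. Let $A_L$ be the associated self-adjoint operator on $\cL^2$. The Poincar\'e inequality for $\fa_{L_*}$ \cite[Lemma A.1]{KL} and the bound $\fa_L(z)\ge\fa_{L_*}(z)$ give
\begin{equation}\label{poin}
\|\bP z\|_{\cH^1}^2\le C\fa_L(z),\qquad z\in\cH^1_L.
\end{equation}
Each term of $\fa_L$ has the Markov property, so
\begin{equation}\label{markov}
\fa_L(z,\chi(z))\ge\fa_L(\chi(z))\ge0\quad\text{for Lipschitz }\chi:\mathbb R\to\mathbb R\text{ with }0\le\chi'\le1.
\end{equation}

The Hilbert norm $\|y\|_{L,*}^2=(A_L^{-1}\bP y,\bP y)+\overline y^{\,2}$ is equivalent to the norm of $(\cH^1_L)'$. Its first term equals $\sup_{z\in\cH^1_L}\{2(\bP y,z)-\fa_L(z)\}$, which is nondecreasing in $L$. Hence
\begin{equation}\label{norms}
\|y\|_*:=\|y\|_{0,*}\le\|y\|_{L,*}\le C\|y\|_2 .
\end{equation}

\subsection{Problem setting}

We use only the basic assumptions of \cite{LW2}. Write $F=\widehat\beta_\Omega+\widehat\pi_\Omega$ and $G=\widehat\beta_\Gamma+\widehat\pi_\Gamma$. Removing a hat means taking the derivative.
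\begin{description}
\item[(A1)] The kernels $J\in W^{1,1}(\mathbb R^d)$ and $K\in W^{2,r}(\mathbb R^d)$, $r>1$, are even and nonnegative. Moreover, $\inf a_\Omega>0$ and $\inf a_\Gamma>0$.
\item[(A2)] For $i\in\{\Omega,\Gamma\}$, $\widehat\beta_i\in C([-1,1])\cap C^2(-1,1)$ satisfies $\widehat\beta_i(0)=\beta_i(0)=0$, $\beta_i'\ge\alpha>0$, and $\beta_i(s)\to\pm\infty$ as $s\to\pm1$.
\item[(A3)] For $i\in\{\Omega,\Gamma\}$, $\pi_i$ is differentiable on $\mathbb R$, with Lipschitz constant less than $\inf a_i+\alpha/(1+\alpha)$.
\end{description}
The phase space is
\[
\fX_m=\{u\in\cL^2:\ |u|\le1\text{ a.e.},\ |\overline u|\le m\}.
\]
The energy is bounded and $\cL^2$-continuous on $\fX_m$. By dominated convergence, the metric used in \cite{LW2} induces the $\cL^2$-topology. Assumption (A4) of that paper says that the initial datum belongs to some $\fX_m$.

Put $u=(\varphi,\psi)$, $w=(\mu,\theta)$ and $\bJ u=(J*\varphi,K\circledast\psi)$. Let $h(x,s)=a_\Omega(x)s+F'(s)$ for $x\in\Omega$, and $h(x,s)=a_\Gamma(x)s+G'(s)$ for $x\in\Gamma$. The problem becomes
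\begin{equation}\label{eq}
\partial_tu+A_Lw=0,\qquad w=h(\cdot,u)-\bJ u,\qquad u(0)=u_0 .
\end{equation}

By the trace theorem, $K(x-\cdot)$ and $\nabla K(x-\cdot)$ are bounded in $L^1(\Gamma)$, uniformly in $x$. Schur's test therefore shows that the symmetric operator
\begin{equation}\label{J}
\bJ:\cL^p\to W^{1,p}(\Omega)\times W^{1,p}(\Gamma)\quad\text{is bounded for }1\le p\le\infty.
\end{equation}
In particular, $\bJ$ maps $\cL^2$ to $\cL^6$ and $\cL^6$ to $\cL^\infty$. It is compact on $\cL^2$ and on $\cL^\infty$, and $a_\Omega,a_\Gamma$ are Lipschitz.

By (A2) and (A3), $\partial_sh\ge c_0>0$. Thus $h(x,\cdot)$ has an inverse $g(x,\cdot):\mathbb R\to(-1,1)$, and $g$ is Lipschitz in both variables. We have $\partial_rg(x,r)\le1/c_0$, and $\partial_rg$ has a positive lower bound when $r$ stays in a bounded set.

Since $\bJ$ is compact, Ehrling's lemma gives $\|\bJ v\|_2\le\varepsilon\|v\|_2+C_\varepsilon\|v\|_*$ for every $\varepsilon>0$. So the chemical potentials $w_1,w_2\in\cL^2$ of two states $u_1,u_2$ satisfy
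\begin{equation}\label{gard}
(w_1-w_2,u_1-u_2)\ge\frac{c_0}2\|u_1-u_2\|_2^2-C\|u_1-u_2\|_*^2 .
\end{equation}

We take well-posedness from \cite{LW1}; see also \cite[Proposition 2.1]{LW2}.

\begin{proposition}\label{WP}
Assume {\rm(A1)--(A3)}, $L\in[0,+\infty)$ and $u_0\in\fX_m$. Then \eqref{eq} has a unique global weak solution such that $|u|<1$ a.e.\ and, for every $T>0$,
\[
u\in H^1(0,T;(\cH^1_L)')\cap L^2(0,T;\cH^1),\qquad w\in L^2(0,T;\cH^1_L).
\]
It satisfies $\overline u(t)=\overline u_0$ and
\begin{equation}\label{energy}
E(u(s))-E(u(t))=\int_s^t\fa_L(w)=\int_s^t\|\partial_tu\|_{L,*}^2,\qquad0\le s\le t.
\end{equation}
\end{proposition}

The solution is weakly continuous in $\cL^2$. It defines a semigroup $\cS^L(t)u_0=u(t)$ on $\fX_m$.

\subsection{Statement of results}

\begin{theorem}\label{T1}
Assume {\rm(A1)--(A3)}, $L\in[0,L_*]$ and $u_0\in\fX_m$.
\begin{itemize}
\item[(i)] We have $\|w(t)\|_\infty\le C/\hat t$ for all $t>0$. Hence, for each $t_0>0$, there is $\delta>0$, independent of $L$ and $u_0$, such that
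\[
\|u(t)\|_\infty\le1-\delta\qquad\text{for all }t\ge t_0.
\]
\item[(ii)] If $\beta_\Omega=\beta_\Gamma=\Theta\artanh$, then $1-\|u(t)\|_\infty\ge c\,\hat t$ for all $t>0$. If moreover $\varphi_0=1$ on some ball, then $1-\|u(t)\|_\infty\le C't$, where $C'$ also depends on the ball.
\end{itemize}
\end{theorem}

\begin{remark}
The proof applies unchanged to the Neumann problem for $\partial_t\varphi=\Delta(F'(\varphi)-J*\varphi)$ studied in \cite{GGG}, with $F$ as in (A2) and an even kernel $J\in W^{1,1}(\mathbb R^d)$. One takes $X=\Omega$, $h=F'$, and the Neumann Laplacian in place of $A_L$. The growth conditions of \cite{GGG,GGG23,GP,Po,Gi} are thus unnecessary for separation in that problem too.
\end{remark}

Below, $\dist_Y$ is the Hausdorff semidistance in $Y$, and $\dist^{\rm sym}_Y$ is the Hausdorff distance.

\begin{theorem}\label{T2}
Assume {\rm(A1)--(A3)}. There are compact sets $\cE^L\subset\fX_m$, $L\in[0,L_*]$, uniformly bounded in $\cH^1$ and uniformly separated from $\pm1$, with the following properties. For each space $Y=\cH^{1-\nu}\cap\cL^q$ with $\nu\in(0,1)$ and $q\in[2,+\infty)$, there are $C_Y,\kappa_Y>0$ such that, for all $L,L'\in[0,L_*]$:
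\begin{itemize}
\item[(i)] $\cS^L(t)\cE^L\subset\cE^L$ for $t\ge0$;
\item[(ii)] $\dist_Y(\cS^L(t)\fX_m,\cE^L)\le C_Ye^{-\kappa_Yt}$ for $t\ge1$;
\item[(iii)] the fractal dimension of $\cE^L$ in $Y$ is at most $C_Y$;
\item[(iv)] $\dist^{\rm sym}_Y(\cE^L,\cE^{L'})\le C_Y|L-L'|^{\kappa_Y}$.
\end{itemize}
Moreover, $\cS^L$ has a connected global attractor $\mathcal A^L\subset\cE^L$, and $L\mapsto\mathcal A^L$ is upper semicontinuous in $Y$ at every point.
\end{theorem}

An \emph{equilibrium} is a state whose chemical potential $w$ is constant on $X$.

\begin{theorem}\label{T3}
Assume {\rm(A1)--(A3)}, and let $F,G$ be real analytic on $(-1,1)$. For every $L\in[0,+\infty)$ and $u_0\in\fX_m$, there are an equilibrium $u_\infty$ with $\overline u_\infty=\overline u_0$ and an exponent $\gamma\in(0,1/2]$ such that, as $t\to+\infty$,
\[
\|u(t)-u_\infty\|_\infty=
\begin{cases}O\big(t^{-\gamma/(1-2\gamma)}\big),&\gamma<1/2,\\ O(e^{-\kappa t})\ \text{ for some }\kappa>0,&\gamma=1/2.\end{cases}
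\]
\end{theorem}

\begin{theorem}\label{T4}
Let $\Omega\subset\mathbb R^2$ be the unit disk and $\beta_\Omega=\beta_\Gamma=\artanh$. There are $J,K\in C_c^\infty(\mathbb R^2)$, a linear function $\pi_\Omega$ and a function $\pi_\Gamma\in C^\infty(\mathbb R)$ satisfying {\rm(A1)--(A3)}, with the following property. For every $L\in[0,+\infty)$, there is a nonempty relatively open set of data $u_0\in\fX_0$ for which $u(t)$ has no limit as $t\to+\infty$, even weakly in $\cL^2$.
\end{theorem}

\begin{remark}
For $L>0$, this example meets every hypothesis of \cite[Theorem 2.3]{LW2} except the analyticity of $\pi_\Gamma$. We do not construct a three-dimensional example. We also make no claim of uniformity as $L\to+\infty$ in Theorems \ref{T1} and \ref{T2}.
\end{remark}

\section{Strict Separation for $L\in[0,+\infty)$}

Set $m'=(1+m)/2$. Since $1+u\ge0$ has mean at most $1+m$, Markov's inequality gives
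\begin{equation}\label{good}
|\{u(t)\le m'\}|\ge\kappa_0:=\frac{m'-m}{1+m'}\,|X| .
\end{equation}
The same bound holds for $\{u(t)\ge-m'\}$.

\begin{lemma}\label{basic}
For $t>0$ and $0<r\le\min\{1,t/2\}$,
\begin{equation}\label{b1}
\operatorname*{ess\,sup}_{(t-r,t)}\|\partial_tu\|_{L,*}^2+\int_{t-r}^t\|\partial_tu\|_2^2\le\frac Cr\big(E(u(t-2r))-E(u(t))\big)\le\frac Cr .
\end{equation}
For a.e.\ $t>0$ we have $w(t)\in D(A_L)$ and
\begin{equation}\label{b2}
\|\partial_tu\|_{L,*}+|\overline w|+\|u\|_{\cH^1}\le C\hat t^{-1/2},\qquad\|\bP w\|_\infty\le C\|\partial_tu\|_2 .
\end{equation}
The bound on $\|u\|_{\cH^1}$ holds for every $t>0$.
\end{lemma}

\begin{proof}
Let $v=(u(\cdot+\varepsilon)-u)/\varepsilon$ with $0<\varepsilon<r$. Testing its equation with $A_L^{-1}v$ and using \eqref{gard}, we get
\[
\dt\|v\|_{L,*}^2+c_0\|v\|_2^2\le C\|v\|_{L,*}^2 .
\]
Apply Gronwall's lemma from a time $s\in(t-2r,t-r)$, and average in $s$. By \eqref{energy},
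\[
\int_{t-2r}^{t-r}\|v\|_{L,*}^2\le E(u(t-2r))-E(u(t)).
\]
Letting $\varepsilon\to0$ gives \eqref{b1}. Thus $A_Lw=-\partial_tu\in\cL^2$, and Lemma \ref{ell} bounds $\|\bP w\|_\infty$.

By \eqref{poin}, $\|\bP w\|_{\cH^1}\le C\|\partial_tu\|_{L,*}$. Since $w\le C$ on the set in \eqref{good}, we have $\overline w\le C+C\|\bP w\|_2$. The lower bound is symmetric. Finally, $u=g(\cdot,w+\bJ u)$ and \eqref{J} give the bound in $\cH^1$, which extends to every $t>0$ by weak continuity.
\end{proof}

Formally, $w$ solves a parabolic equation in non-divergence form whose diffusion coefficient is bounded only from below. The next lemma is designed for this situation.

\begin{lemma}\label{max}
Let $D\subset X$ satisfy $|D|\ge\kappa_0/2$, and put $B=A_L+1_D$. Let $I=(s,t)$, $\lambda_0>0$ and $f\in L^2(I;\cL^6)$. Suppose that $z\in H^1(I;\cL^2)\cap L^2(I;D(A_L))$ satisfies $z(s)\le0$ and
\[
\partial_tz+\lambda_0Bz\le f\qquad\text{a.e. on }\{z\ge0,\ Bz>0\}.
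\]
Then $z\le C\lambda_0^{-1/2}\|f\|_{L^2(I;\cL^6)}$ at all times in $[s,t]$. The constant is independent of $D$ and $I$.
\end{lemma}

\begin{proof}
\emph{Step 1: an obstacle problem.} Equip $\cH^1_L$ with the norm $\|y\|_B^2=\fa_L(y)+\int_Dy^2$. By Lemma \ref{ell}, $\|y\|_6\le C\|y\|_B$. For $y\in\cH^1_L$, let $Ry$ be the element of least norm in $\{y'\in\cH^1_L:y'\ge y\}$, and put $\mathcal I(y)=\frac12\|Ry\|_B^2$. Since $y-Ry$ is the projection of $y$ onto the cone of nonpositive functions, $R$ and $\mathcal I$ are continuous.

We claim that, for $y\in D(A_L)$, the function $\lambda=BRy$ belongs to $\cL^2$ and satisfies
\begin{equation}\label{LSi}
0\le\lambda\le(By)^+,\qquad Ry=y\ \text{ on }\{\lambda>0\},\qquad Ry\ge0.
\end{equation}
This is the Lewy--Stampacchia inequality, and we include a proof. Let $\lambda$ maximize $(\lambda,y)-\frac12(\lambda,B^{-1}\lambda)$ over the weakly compact set $\{0\le\lambda\le(By)^+\}\subset\cL^2$. Put $\tilde y=B^{-1}\lambda$. Optimality gives $\lambda=(By)^+$ on $\{y>\tilde y\}$ and $\lambda=0$ on $\{y<\tilde y\}$. By \eqref{markov},
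\[
\|(y-\tilde y)^+\|_B^2\le(By-\lambda,(y-\tilde y)^+)\le0,\qquad
\|\min\{\tilde y,0\}\|_B^2\le(\lambda,\min\{\tilde y,0\})\le0.
\]
Hence $\tilde y\ge y^+$ and $\lambda(\tilde y-y)=0$. If $y'\ge y$, then $(\tilde y,y'-\tilde y)_B=(\lambda,y'-y)\ge0$. Thus $\tilde y=Ry$, which proves \eqref{LSi}.

Moreover, for every $y'\in\cH^1_L$,
\begin{equation}\label{sub}
\mathcal I(y')-\mathcal I(y)\ge(\lambda,Ry'-Ry)\ge(\lambda,y'-y).
\end{equation}

\emph{Step 2: iteration.} Fix $k\ge0$. Put $y=z-k\in C(\overline I;\cH^1_L)$ and $\lambda=BRy$. By \eqref{LSi}, $\lambda\in L^2(I;\cL^2)$. Apply \eqref{sub} with $y=y(t')$ and $y'=y(t'-\varepsilon)$, integrate in $t'$, divide by $\varepsilon$, and let $\varepsilon\to0$. Since $\mathcal I(y(s))=0$, we obtain
\[
\mathcal I(y(t'))\le\int_s^{t'}(\lambda,\partial_tz),\qquad t'\in[s,t].
\]
On $\{\lambda>0\}$, \eqref{LSi} gives $z\ge k$ and $Bz=By+k1_D\ge\lambda$. On this set, therefore,
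\[
\lambda\,\partial_tz\le\lambda f-\lambda_0\lambda^2\le f^2/(4\lambda_0).
\]
Let $M(k)=\sup_{t'\in[s,t]}|\{z(t')\ge k\}|$ and $H=\lambda_0^{-1/2}\|f\|_{L^2(I;\cL^6)}$. Since $(z-k)^+\le Ry$, H\"older's inequality yields, for $l>k$,
\[
(l-k)^2M(l)^{1/3}\le\sup_{[s,t]}\|(z-k)^+\|_6^2\le C\sup_{[s,t]}\mathcal I(y)\le CH^2M(k)^{2/3}.
\]
Lemma \ref{stamp} completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T1}.}
Fix $t>0$. We prove the upper bounds on $w(t)$; the lower bounds are symmetric.

\emph{Step 1: a good time and a good set.} Let $\sigma=\varepsilon_0\hat t$, with $\varepsilon_0\in(0,1/2]$ to be chosen. By \eqref{b1} and \eqref{J}, the function $f=|\bJ\partial_tu|$ satisfies
\begin{equation}\label{f}
\int_{t-\sigma}^t\big(\|\partial_tu\|_2^2+\|f\|_6^2\big)\le C/\hat t .
\end{equation}
The function $\varrho=\int_{t-\sigma}^t|\partial_tu|$ on $X$ therefore has $\|\varrho\|_2^2\le C\varepsilon_0$. Fix $\varepsilon_0$ so small that $|\{\varrho>(1-m')/2\}|\le\kappa_0/2$.

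By \eqref{b2} and \eqref{f}, there is $s\in(t-\sigma,t-\sigma/2)$ with $\|w(s)\|_\infty\le C/\hat t$. The set
\[
D=\{u(s)\le m'\}\cap\{\varrho\le(1-m')/2\}
\]
has measure at least $\kappa_0/2$. On $D\times(s,t)$ we have $u\le(1+m')/2$, and hence $w\le k_0$ for a constant $k_0\ge0$. Put $B=A_L+1_D$ and $k=\max\{k_0,\|w(s)\|_\infty\}$.

\emph{Step 2: the barrier.} For $c_1\ge c_0$, let $\Xi(r)=c_0r$ if $r\ge0$ and $\Xi(r)=c_1r$ if $r<0$. Consider
\begin{equation}\label{bar}
\partial_tz+\Xi(Bz)=f\quad\text{on }(s,t),\qquad z(s)=0.
\end{equation}
It can be written as $\partial_tz+c_1Bz=f+(c_1-c_0)(Bz)^+$. Testing the linear equation with $Bz$ shows that the corresponding fixed-point map for $Bz$ contracts $L^2(s,t;\cL^2)$ by the factor $1-c_0/c_1$. So \eqref{bar} has a solution with the regularity required in Lemma \ref{max}.

Apply that lemma to $z$ with $\lambda_0=c_0$, and to $-z$ with $\lambda_0=c_1$ and zero right-hand side. We find
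\[
0\le z\le C\hat t^{-1/2},\qquad\text{with }C\text{ independent of }c_1.
\]
Set $\tilde w=k+z$ and $\tilde u=g(\cdot,\tilde w+\bJ u)$. The function $\tilde w+\bJ u$ is bounded independently of $c_1$. We can therefore fix $c_1$ so large that
\[
b:=\partial_rg(\cdot,\tilde w+\bJ u)\in[1/c_1,1/c_0].
\]
Then $b\,\Xi(r)\le r$ for all real $r$, and so
\[
\partial_t\tilde u=b(\partial_tz+\bJ\partial_tu)\ge-b\,\Xi(Bz)\ge-Bz .
\]

\emph{Step 3: comparison.} The sets $\{u>\tilde u\}$ and $\{w>\tilde w\}$ coincide. They do not meet $D$, and $Bz=A_L\tilde w$ outside $D$. Hence
\[
\dt\int_X(u-\tilde u)^+\le-\int_{\{w>\tilde w\}}A_L(w-\tilde w)
=-\lim_{n\to\infty}\fa_L\big(w-\tilde w,\min\{n(w-\tilde w)^+,1\}\big)\le0,
\]
by \eqref{markov}. Since $u(s)\le\tilde u(s)$, it follows that $w(t)\le\tilde w(t)\le C/\hat t$. Separation follows from $u=g(\cdot,w+\bJ u)$. This proves (i).

In particular, $w\in H^1_{\rm loc}((0,+\infty);\cL^2)$, and
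\begin{equation}\label{weq}
\partial_tw+\xi A_Lw=-\bJ\partial_tu,\qquad\xi:=\partial_sh(\cdot,u)\ge c_0,\qquad\xi\le C\ \text{ for }t\ge1 .
\end{equation}

\emph{Step 4: the logarithmic potential.} Let $\beta=\Theta\artanh$. Then $|w-\beta(u)|\le C$ and $\beta'=\Theta\cosh^2(\beta/\Theta)$. Since $\xi\ge\max\{c_0,\beta'(u)-C\}$, we have $\xi\ge c_2e^{2|w|/\Theta}$ for some $c_2>0$.

Let $\rho=B^{-1}1$. By \eqref{markov} and Lemma \ref{ell}, $0\le\rho\le C$. For $t'\in[s,t]$ define
\[
z(t')=w(t')-k_0-\frac\Theta2\ln\frac1{t'-s+\varepsilon}-\frac{\Theta}{2c_2}\rho ,
\]
where $\varepsilon\in(0,\sigma)$ is so small that $z(s)\le0$. As $w\le k_0$ on $D$, we have $Bz\le A_Lw-\Theta/(2c_2)$. On $\{z\ge0\}$ we have $\xi\ge c_2/(t'-s+\varepsilon)\ge c_2/(2\sigma)$. On that set, \eqref{weq} gives
\[
\partial_tz+\xi Bz\le f+\frac{\Theta}{2(t'-s+\varepsilon)}-\frac{\Theta\,\xi}{2c_2}\le f .
\]
Lemma \ref{max} with $\lambda_0=c_2/(2\sigma)$, together with \eqref{f}, yields $z\le C$. Thus $w(t)\le C+\frac\Theta2\ln(1/\hat t)$, and so $1-u(t)\ge c\hat t$.

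\emph{Step 5: optimality.} Let $\zeta\ne0$ be a smooth cutoff supported in a ball on which $\varphi_0=1$. Put $v=1-\varphi$ and $y(t)=\int_\Omega v\zeta^4$. For $t\le1$ we know that $ct\le v\le2-ct$. Distinguishing the cases $v\le1$ and $v>1$, we get
\[
\Big|\mu+\frac\Theta2\ln t\Big|\le C+\frac\Theta2\Big|\ln\frac{(2-v)t}v\Big|\le C+C\sqrt{v/t}.
\]
Now $\int_\Omega\Delta(\zeta^4)=0$ and $|\Delta(\zeta^4)|\le C'\zeta^2$. Hence
\[
y'=-\int_\Omega\Big(\mu+\frac\Theta2\ln t\Big)\Delta(\zeta^4)\le C'+C'\sqrt{y/t}\le C''+\frac y{2t}.
\]
Also $y(0)=0$ and $|y'|\le C'(1+|\ln t|)$, so $y/\sqrt t\to0$ as $t\to0$. Integrating $(y/\sqrt t)'\le C''/\sqrt t$ gives $y\le2C''t$. Since $y\ge(1-\|u(t)\|_\infty)\int_\Omega\zeta^4$, the proof is complete. \hfill$\square$

\section{Robust Exponential Attractors}

\begin{lemma}\label{dep}
There is $C_1>0$ such that, for $L,L'\in[0,L_*]$, $u_0,u_0'\in\fX_m$ and $t\ge0$,
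\[
\|\cS^L(t)u_0-\cS^{L'}(t)u_0'\|_*\le Ce^{C_1t}\big(\|u_0-u_0'\|_2+|L-L'|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume $L\le L'$. Denote the two solutions by $(u,w)$ and $(u',w')$, and let $v=u-u'$. Put $z=A_L^{-1}\bP v$ and $z'=A_{L'}^{-1}\bP v$. Since $\overline v$ is constant, for a.e.\ $t>0$ we have
\[
\frac12\dt\|v\|_{L,*}^2=(\partial_tv,z)=-(w-w',\bP v)+(\partial_tu',z'-z).
\]
By Lemma \ref{res}, the last term is at most $C(L'-L)^{1/2}\|\partial_tu'\|_{L',*}\|v\|_2$. With \eqref{gard} and Young's inequality, we obtain
\[
\dt\|v\|_{L,*}^2\le C\|v\|_{L,*}^2+C|\overline v|\,|\overline w-\overline{w'}|+C(L'-L)\|\partial_tu'\|_{L',*}^2 .
\]
The claim follows from Gronwall's lemma, \eqref{norms}, \eqref{energy} and \eqref{b2}.
\end{proof}

\begin{lemma}\label{cover}
There are $T\ge1$ and $N\in\mathbb N$, independent of $L\in[0,L_*]$, such that for each $n\ge1$ the set $\cS^L(nT)\fX_m$ is a union of at most $N^n$ sets of $\|\cdot\|_{L,*}$-diameter at most $C2^{-n}$.
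\end{lemma}

\begin{proof}
Take two solutions starting in the positively invariant set $\cS^L(1)\fX_m$, and let $v=u_1-u_2$. Theorem \ref{T1} gives $\|w_1-w_2\|_2\le C\|v\|_2$. This bound controls the term containing $\overline v$, and \eqref{gard} yields
\begin{equation}\label{c1}
\dt\|v\|_{L,*}^2+\frac{c_0}2\|v\|_2^2\le C_2\|v\|_{L,*}^2 .
\end{equation}

Let $0=\lambda_0(L)<\lambda_1(L)\le\cdots$ be the eigenvalues of $A_L$, with orthonormal eigenfunctions $e_j$. By the min-max principle, $\lambda_j(L_*)\le\lambda_j(L)\le\lambda_j(0)$. Choose $j_0$ with $\lambda_{j_0}(L_*)\ge4C_2/c_0$, and put $\Pi v=((v,e_j))_{j<j_0}\in\mathbb R^{j_0}$. Then $C_2\|v\|_{L,*}^2\le C|\Pi v|^2+\frac{c_0}4\|v\|_2^2$, so
\[
\dt\|v\|_{L,*}^2+c\|v\|_{L,*}^2\le C|\Pi v|^2 .
\]
For a suitable $T\ge1$ this gives
\begin{equation}\label{c2}
\|v(T)\|_{L,*}^2\le\tfrac18\|v(0)\|_{L,*}^2+C_3\|\Pi v\|_{L^2(0,T)}^2 .
\end{equation}
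On the other hand, $\dt(v,e_j)=-\lambda_j(L)(w_1-w_2,e_j)$. Hence, by \eqref{c1},
\[
\|\Pi v\|_{H^1(0,T)}^2\le C\int_0^T\|v\|_2^2\le C\|v(0)\|_{L,*}^2 .
\]

The embedding $H^1(0,T;\mathbb R^{j_0})\subset L^2(0,T;\mathbb R^{j_0})$ is compact. A subset of $\cS^L(1)\fX_m$ of diameter at most $r$ can therefore be split into $N$ pieces on each of which $C_3\|\Pi v\|^2_{L^2(0,T)}\le r^2/8$. The number $N$ is independent of $r$ and $L$. By \eqref{c2}, the image of each piece under $\cS^L(T)$ has diameter at most $r/2$. Iterate, starting from $\cS^L(T)\fX_m$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
By Lemma \ref{basic} and Theorem \ref{T1}, the sets $\cS^L(1)\fX_m$ lie in a single compact subset of $\fX_m$ that is bounded in $\cH^1$ and separated from $\pm1$. On this subset, Lemma \ref{interp} and standard interpolation give $\|u-u'\|_Y\le C\|u-u'\|_*^{\vartheta}$ for some $\vartheta=\vartheta(Y)>0$. It is therefore enough to prove (ii)--(iv) for the norm $\|\cdot\|_*$. In the same way, Lemma \ref{dep} shows that each $\cS^L(t)$ is continuous on $\fX_m$.

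Let $\delta_n=4^{-n}e^{-2C_1nT}$. For each $\ell\in\delta_n\mathbb Z\cap[0,L_*]$, Lemma \ref{cover} provides a set $V_{n,\ell}\subset\fX_m$ of at most $N^n$ points such that $\cS^\ell(nT)V_{n,\ell}$ is $C2^{-n}$-dense in $\cS^\ell(nT)\fX_m$. With $\chi(r)=\min\{1,(2-|r|)^+\}$, put
\[
W_n(L)=\{0\}\cup\Big\{\chi\Big(\frac{L-\ell}{\delta_n}\Big)v:\ \ell\in\delta_n\mathbb Z\cap[0,L_*],\ v\in V_{n,\ell}\Big\}\subset\fX_m .
\]
This set has at most $4N^n+1$ points, and
\[
\dist^{\rm sym}_{\cL^2}(W_n(L),W_n(L'))\le C|L-L'|/\delta_n .
\]
It contains $V_{n,\ell}$ for some $\ell$ with $|L-\ell|\le\delta_n$. By Lemma \ref{dep}, it follows that
\begin{equation}\label{dense}
\cS^L(nT)W_n(L)\ \text{ is $C2^{-n}$-dense in }\ \cS^L(nT)\fX_m .
\end{equation}
Define $\cE^L$ as the $\cL^2$-closure of
\[
\bigcup_{j\ge1}\ \bigcup_{t\ge jT}\cS^L(t)W_j(L).
\]
Property (i) follows from continuity. Property (ii) follows from \eqref{dense}, because the sets $\cS^L(t)\fX_m$ decrease with $t$.

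Fix $n$, and consider a point $\cS^L(t)v$ with $v\in W_j(L)$ and $t\ge jT$.
\begin{itemize}
\item If $t\ge nT$, the point belongs to $\cS^L(nT)\fX_m$.
\item If $t<nT$, then $j<n$. The point lies on one of at most $n(4N^n+1)$ arcs, each of length at most $CnT$ by \eqref{b2}.
\end{itemize}
Hence $\cE^L$ is covered by $C^n$ balls of radius $C2^{-n}$, which proves (iii).

In the first case, Lemma \ref{dep} and \eqref{dense} for $L'$ bound the distance from the point to $\cE^{L'}$ by $Ce^{C_1nT}|L-L'|^{1/2}+C2^{-n}$. In the second case, comparison with the nearest point of $W_j(L')$ gives the bound $Ce^{C_1nT}(|L-L'|/\delta_n)^{1/2}$. Thus
\[
\dist^{\rm sym}_*(\cE^L,\cE^{L'})\le Ce^{Cn}|L-L'|^{1/2}+C2^{-n}\qquad\text{for all }n\ge1.
\]
Taking $n$ to be a small multiple of $\ln(1/|L-L'|)$ proves (iv).

Finally, $\cS^L$ is a semigroup of continuous maps with a compact absorbing set. It has the global attractor $\mathcal A^L=\bigcap_{t\ge1}\overline{\cS^L(t)\fX_m}$, which is connected because $\fX_m$ is convex. By invariance and (ii), $\mathcal A^L\subset\cE^L$. Since $\mathcal A^{L'}\subset\cS^{L'}(t)\fX_m$, we have
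\[
\dist_*(\mathcal A^{L'},\mathcal A^L)\le Ce^{C_1t}|L-L'|^{1/2}+\dist_*(\cS^L(t)\fX_m,\mathcal A^L).
\]
Let $L'\to L$, and then $t\to+\infty$, to obtain upper semicontinuity. \hfill$\square$

\section{Convergence to a Single Equilibrium}

In this section constants may depend on the solution. By \eqref{b2}, there is a sequence $t_n\to+\infty$ such that $u(t_n)\to u_\infty$ in $\cL^2$. The limit is separated from $\pm1$, and
\[
H(t):=E(u(t))-E(u_\infty)\searrow0 .
\]

\begin{lemma}\label{unif}
The state $u_\infty$ is an equilibrium, and for $t\ge2$,
\[
\|u(t)-u_\infty\|_\infty\le C\big(H(t-2)^{1/2}+\|u(t)-u_\infty\|_*\big).
\]
\end{lemma}

\begin{proof}
By \eqref{b1}, $\|\partial_tu\|_{L^2(t-1,t;\cL^2)}\le CH(t-2)^{1/2}$. By \eqref{b2}, there is $s\in(t-1,t)$ with $\|\bP w(s)\|_\infty\le CH(t-2)^{1/2}$. Equation \eqref{weq} gives
\[
\partial_t\bP w+\xi(A_L+1)\bP w=-\bJ\partial_tu-\partial_t\overline w+\xi\bP w .
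\]
The $\cL^6$-norm of the right-hand side is at most $C\|\partial_tu\|_2$. Lemma \ref{max} with $D=X$, applied to $\pm\bP w-\|\bP w(s)\|_\infty$, yields
\[
\|\bP w(t)\|_\infty\le CH(t-2)^{1/2}.
\]
In particular, the chemical potential $w_\infty$ of $u_\infty$ is constant.

Let $v=u(t)-u_\infty$. Since $\overline v=0$, \eqref{gard} gives $\|v\|_2\le C(\|\bP w\|_2+\|v\|_*)$. Pointwise,
\[
c_0|v|\le|\bP w|+|\overline w-w_\infty|+|\bJ v| .
\]
Here $|\overline w-w_\infty|\le C\|v\|_2$ by separation, and $\|\bJ v\|_\infty\le C\|v\|_6\le\frac{c_0}2\|v\|_\infty+C\|v\|_2$. The claim follows.
\end{proof}

We need a {\L}ojasiewicz--Simon inequality; compare \cite[Lemma 5.2]{LW2}. A version in $\cL^\infty$-neighborhoods is enough, and Simon's reduction \cite{Si} proves it quickly. Let $Z=\{v\in\cL^\infty:\overline v=0\}$, and for small $v\in Z$ put
\[
M(v)=\bP\big(h(\cdot,u_\infty+v)-\bJ(u_\infty+v)\big).
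\]

\begin{lemma}\label{loj}
If $F,G$ are analytic, there is $\gamma\in(0,1/2]$ such that, for all $v$ near $0$ in $Z$,
\[
|E(u_\infty+v)-E(u_\infty)|^{1-\gamma}\le C\|M(v)\|_2 .
\]
\end{lemma}

\begin{proof}
The map $M$ is analytic near $0$ in $Z$, and $M'(0)=\bP\xi_\infty-\bP\bJ$ with $c_0\le\xi_\infty\le C$. Both on $Z$ and on $\bP\cL^2$, the operator $M'(0)$ is an isomorphism plus a compact operator. It is self-adjoint on $\bP\cL^2$, and by \eqref{J} its kernel there lies in $Z$.

Let $\Pi_0$ be the orthogonal projection onto this finite-dimensional kernel. Then $M'(0)+\Pi_0$ is invertible on both spaces, so $\mathcal N=M+\Pi_0$ is an analytic diffeomorphism near $0$ in $Z$. On a ball of radius $\varepsilon$ in $Z$, the map $\mathcal N-\mathcal N'(0)$ has $\cL^2$-Lipschitz constant $O(\varepsilon)$. Thus $\mathcal N$ is also bi-Lipschitz for $\|\cdot\|_2$ near $0$.

The function $\widetilde E(y)=E(u_\infty+\mathcal N^{-1}(y))$ is analytic near $0$ in the kernel. Given $v$, put $y=\Pi_0v$ and $v'=\mathcal N^{-1}(y)$. Then $\|v-v'\|_2\le C\|M(v)\|_2$. Since $M$ is the gradient of the energy and is $\cL^2$-Lipschitz, we get
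\[
|E(u_\infty+v)-\widetilde E(y)|\le C\|M(v)\|_2^2,\qquad|\nabla\widetilde E(y)|\le C\|M(v')\|_2\le C\|M(v)\|_2 .
\]
{\L}ojasiewicz's inequality $|\widetilde E(y)-\widetilde E(0)|^{1-\gamma}\le C|\nabla\widetilde E(y)|$ completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{T3}.}
If $H$ vanishes at some time, the solution is stationary from then on. So assume $H>0$. By Lemma \ref{unif}, there is $\varepsilon>0$ such that Lemma \ref{loj} applies to $u(t)-u_\infty$ whenever $t$ is large and $\|u(t)-u_\infty\|_{L,*}<\varepsilon$. At such times,
\[
H^{1-\gamma}\le C\|\bP w\|_2\le C\|\partial_tu\|_{L,*},
\]
and \eqref{energy} gives
\begin{equation}\label{ls}
\|\partial_tu\|_{L,*}\le-C\dt H^\gamma,\qquad H'\le-cH^{2-2\gamma}.
\end{equation}
Choose $n$ so large that $\|u(t_n)-u_\infty\|_{L,*}+CH(t_n)^\gamma<\varepsilon$. The first inequality in \eqref{ls} keeps the solution in the $\varepsilon$-ball for all $t\ge t_n$. It then gives $\|u(t)-u_\infty\|_{L,*}\le CH(t)^\gamma$. By Lemma \ref{unif}, $\|u(t)-u_\infty\|_\infty\le CH(t-2)^\gamma$ for large $t$. Integrating the second inequality in \eqref{ls} yields the stated rates. \hfill$\square$

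\section{Non-convergence for Smooth Potentials}

We first build a model with a two-dimensional family of equilibria. A flat perturbation of $G$ then drives the solution back and forth along an edge of this family. All data constructed in Sections 6.1 and 6.2 are independent of $L$.

\subsection{A planar vector field}

Let $g_1(\tau)=\sin\tau-\cos\tau$. Choose a smooth $\pi$-periodic function $g_0$ such that
\[
g_0>g_1\ \text{ on }[0,\pi],\qquad g_0(\pi/8)=\tfrac12g_1(\pi/8)<0 .
\]
Put $f_0(\tau)=\int_0^\infty e^{-\sigma}g_0(\tau+\sigma)\,\mathrm d\sigma$, so that $f_0-f_0'=g_0$. Let $b=1/8$. For a small number $y_1>0$, define
\[
f_\pm(\tau)=\frac{\sqrt b}2\Big(f_0(\tau)\pm\frac{2b}{y_1}\sin\tau\Big),\qquad
\omega(\tau,\eta)=\sum_\pm\frac{f_\pm(\tau)}{\sqrt{b\mp y_1\eta}},
\]
and set $U=\omega-\partial_\tau\omega$ and $V=-\partial_\eta\omega$. These functions are $2\pi$-periodic in $\tau$.

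As $y_1\to0$, we have $\omega\to f_0(\tau)+\eta\sin\tau$ in $C^1$ on $\{|\eta|\le2\}$. Hence $(U,V)\to(g_0+\eta g_1,-\sin\tau)$ uniformly. We fix $y_1$ so small that the following properties hold for $|\eta|\le1$:
\begin{itemize}
\item[(a)] $(U,V)\ne(0,0)$, and $U>0$ when $\tau\in\pi\mathbb Z$;
\item[(b)] $\pm V(\tau,\pm1)<0$ whenever $U(\tau,\pm1)=0$;
\item[(c)] $U(\pi/8,\eta)<0$ for $\eta\ge-1/4$, and $U(9\pi/8,\eta)<0$ for $\eta\le1/4$.
\end{itemize}
By compactness, it suffices to check these for the limit field. Property (a) holds because $g_0>1=|g_1|$ on $\pi\mathbb Z$. Property (b) holds because $g_0-g_1>0$ on $[0,\pi]$ and $g_0+g_1>0$ on $[\pi,2\pi]$. For (c), the two limit values are $g_1(\pi/8)(\frac12+\eta)$ and $g_1(\pi/8)(\frac12-\eta)$.

\subsection{The kernels and the potentials}

Let $I=(-\pi/4,\pi/4)$. Choose $\zeta_1,\zeta_2\in C_c^\infty(I)$ with zero integrals, $\zeta_1$ odd and $\zeta_2$ even, such that
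\[
\zeta_1(s)=1-(s-\tfrac12)^2,\qquad\zeta_2(s)=(s-\tfrac12)^2\qquad\text{for }|s-\tfrac12|\le\tfrac1{10}.
\]
We also require $|\zeta_1|\le0.99$ outside the two windows $|s\mp\frac12|\le\frac1{10}$.

Identify $\mathbb R^2$ with $\mathbb C$. We regard $\zeta_j$ as a function on $X$ that equals $\zeta_j(s)$ at the points $\pm e^{is}\in\Gamma$, $s\in I$, and vanishes elsewhere. Put
\[
\mathcal Z=\operatorname{span}\{\zeta_1,\zeta_2\},\qquad p(r,y)=(b+r)\zeta_1+y\zeta_2 .
\]
In the two windows, $p=\pm\big(b+r-(b+r\mp y)(s\mp\frac12)^2\big)$. After decreasing $y_1$, we may assume that $|p|<b$ outside the windows and their antipodal copies, whenever $r$ is small and $|y|\le2y_1$.

\emph{The perturbation.} Put $\Phi_\pm(r)=e^{-1/r}f_\pm(1/r)$. Let $\Psi=0$ on $[-b,b]$, and
\[
\Psi(\pm(b+\rho))=\frac1{2\pi}\int_0^\rho\frac{\Phi_\pm'(r)}{\sqrt{\rho-r}}\,\mathrm dr\qquad\text{for small }\rho>0 .
\]
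This function is smooth, and
\begin{equation}\label{flat}
|\Psi^{(k)}(\pm(b+\rho))|\le C_k\rho^{-2k-2}e^{-1/\rho}.
\end{equation}
Cutting it off close to $\pm b$, we obtain $\Psi\in C_c^\infty(\mathbb R)$ with $\|\Psi''\|_{L^\infty}<1/4$, unchanged for sufficiently small $\rho$. Abel's inversion formula gives
\[
2\int_{\mathbb R}\Psi(\pm(b+r-s^2))\,\mathrm ds=2\int_0^r\frac{\Psi(\pm(b+\rho))}{\sqrt{r-\rho}}\,\mathrm d\rho=\Phi_\pm(r).
\]
Thus, for small $r>0$ and $|y|\le2y_1$,
\begin{equation}\label{W}
W(r,y):=\int_\Gamma\Psi(p(r,y))\,\mathrm dS=\sum_\pm\frac{\Phi_\pm(r)}{\sqrt{b+r\mp y}} .
\end{equation}
In the variables $\tau=1/r$ and $\eta=y/y_1$, this says that $e^\tau W=\omega+O(1/\tau)$, together with first derivatives.

\emph{The kernels.} Let $\hat\zeta_j=\zeta_j/\|\zeta_j\|_{L^2(I)}$, extended by zero to $\mathbb R$. The function
\[
k(\vartheta,\delta)=\sum_{j=1}^2\hat\zeta_j(\vartheta+\delta)\hat\zeta_j(\vartheta-\delta)
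\]
is smooth, even in $\delta$, and supported in $\{|\vartheta|+|\delta|<\pi/4\}$. By Whitney's theorem on even functions \cite{Wh}, it is a smooth function of $(\vartheta,\cos\delta)$. So there is an even $K_1\in C_c^\infty(\mathbb R^2)$ with
\[
K_1(2\cos\delta\;e^{i\vartheta})=k(\vartheta,\delta)\qquad\text{for }|\vartheta|,|\delta|\le\pi/2 .
\]
Recall that $e^{is}+e^{is'}=2\cos\frac{s-s'}2\,e^{i(s+s')/2}$. For $x,x'\in\Gamma$, it follows that $K_1(x-x')=\sum_j\hat\zeta_j(s)\hat\zeta_j(s')$ if $(x,x')=\pm(e^{is},-e^{is'})$ with $s,s'\in I$, and that $K_1(x-x')=0$ otherwise.

The operator $K_1\circledast$ on $L^2(\Gamma)$ therefore equals $+1$ on $\mathcal Z$. It equals $-1$ on the span of the extensions of $\zeta_1,\zeta_2$ that are odd under $x\mapsto-x$. It vanishes on the orthogonal complement of these two spaces, which contains the constants.

Let $K_0=1+\|K_1\|_{L^\infty}$. Multiply $K_0$ and $K_0+K_1$ by a nonnegative radial cutoff equal to $1$ on $\{|x|\le2\}$, and call the results $J$ and $K$. Then (A1) holds, with $a_\Omega=\pi K_0$ and $a_\Gamma=2\pi K_0$.

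\emph{The potentials.} Let $\tilde\beta\in C^\infty(\mathbb R)$ equal $\artanh$ on $[-\frac14,\frac14]$ and satisfy $0\le\tilde\beta'\le\frac54$. Set
\[
\pi_\Omega(s)=a_\Omega s,\qquad\pi_\Gamma(s)=(1-a_\Gamma)s-\tilde\beta(s)+\Psi'(s).
\]
Then (A2) and (A3) hold with $\alpha=1$. When $|\psi|\le1/4$, we have $w=Q(u)+(0,\Psi'(\psi))$, where
\[
Q(u)=\Big(a_\Omega\varphi-J*\varphi+F'(\varphi),\ \ \psi-K_1\circledast\psi-K_0\int_\Gamma\psi\Big).
\]
The map $Q$ vanishes on $\mathcal Z$, and its values are orthogonal to $\mathcal Z$. If $\overline u=0$, then $(\int_\Gamma\psi)^2=(\int_\Omega\varphi)^2\le\pi\int_\Omega\varphi^2$. Since $F'(s)s\ge(1+\pi K_0)s^2$, we obtain
\begin{equation}\label{Q}
(Q(u),u)\ge\dist_{\cL^2}(u,\mathcal Z)^2\qquad\text{if }\overline u=0 .
\end{equation}

\subsection{Proof of Theorem \ref{T4}}

Fix $L$. From now on constants may depend on $L$.

\emph{Step 1: reduction to the plane.} For a solution with $\overline u=0$, write $u=p(r,y)+q$, where $q$ is orthogonal to $\mathcal Z$ for $(\cdot,\cdot)_{L,*}$. Then $\|q\|_2\le C\dist_{\cL^2}(u,\mathcal Z)$. The operator $A_L$ commutes with complex conjugation of the disk, so $\zeta_1$ and $\zeta_2$ are orthogonal for $(\cdot,\cdot)_{L,*}$. Put $m_j=\|\zeta_j\|_{L,*}^2$.

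For every $v$ with zero mean, $(\partial_tu,v)_{L,*}=-(w,v)$. Take $v=\zeta_1,\zeta_2,q$ and use \eqref{Q}. As long as $|\psi|\le1/4$, we get
\begin{equation}\label{red}
\begin{gathered}
m_1\dot r=-\int_\Gamma\Psi'(\psi)\zeta_1,\qquad m_2\dot y=-\int_\Gamma\Psi'(\psi)\zeta_2,\\
\dt\|q\|_{L,*}^2+c\|q\|_{L,*}^2\le C\int_\Gamma\Psi'(\psi)^2 .
\end{gathered}
\end{equation}

Suppose that $t\ge1$, that $\tau=1/r$ is large, that $|\eta|\le2$, and that
\[
\mathcal Q:=e^\tau\|q\|_{L,*}^2\le1 .
\]
By \eqref{b2}, $q$ is bounded in $\cH^1$. Agmon's inequality on the circle and Lemma \ref{interp} give
\[
\|q_\Gamma\|_{L^\infty(\Gamma)}\le C\|q\|_{L,*}^{1/6}\le Ce^{-\tau/12}\le r^2 .
\]
Thus $|p|,|\psi|\le b+r+r^2<1/4$. Since $1/(r+r^2)\ge\tau-1$, \eqref{flat} yields
\[
|\Psi'(\psi)|\le C\tau^4e^{-\tau},\qquad|\Psi'(\psi)-\Psi'(p)|\le C\tau^6e^{-13\tau/12}.
\]
Insert these bounds and \eqref{W} in \eqref{red}. With $k_1=1/m_1$ and $k_2=1/(m_2y_1^2)$, we find
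\begin{equation}\label{ode}
\dot\tau=k_1\tau^4e^{-\tau}\big(U+o(1)\big),\qquad
\dot\eta=k_2e^{-\tau}\big(V+o(1)\big),\qquad
\dot{\mathcal Q}\le-c\mathcal Q+o(1).
\end{equation}
Here $o(1)$ denotes a quantity that tends to $0$ as $\tau\to+\infty$, uniformly over all such solutions and times.

\emph{Step 2: a trapping region.} By (b) and compactness, there is $\Lambda>0$ such that
\[
\pm V(\tau,\pm1)-\Lambda U(\tau,\pm1)^2\le-c\qquad\text{for all }\tau .
\]
Define
\[
R_\pm=\pm\eta+\frac{\Lambda k_2}{k_1}\int_\tau^\infty\sigma^{-4}U(\sigma,\pm1)\,\mathrm d\sigma=\pm\eta+O(\tau^{-3}).
\]
When $R_\pm=1$, we have $\eta=\pm1+o(1)$, and \eqref{ode} gives
\[
\dot R_\pm=k_2e^{-\tau}\big(\pm V(\tau,\pm1)-\Lambda U(\tau,\pm1)^2+o(1)\big)<0 .
\]
Let $\tau_0$ be a large multiple of $\pi$, and consider the region
\[
\mathcal O=\{\tau>\tau_0-\pi,\ R_+<1,\ R_-<1,\ \mathcal Q<1\}.
\]
In $\mathcal O$ we have $|\eta|\le1+O(\tau^{-3})$, so (a) and (c) remain valid there, with uniform margins. By (a), $\dot\tau>0$ when $\tau=\tau_0-\pi$. The last inequality in \eqref{ode} prevents $\mathcal Q$ from reaching $1$. Since $\dot\tau$ is bounded, $\tau$ stays finite. Hence a solution with $u(1)\in\mathcal O$ remains in $\mathcal O$ for all $t\ge1$.

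\emph{Step 3: the initial data.} Let $p_0=p(1/\tau_0,0)$. Its chemical potential is $(0,\Psi'(p_0))=O(\tau_0^4e^{-\tau_0})$. By \eqref{gard},
\[
\dt\|u-p_0\|_{L,*}^2\le C\|u-p_0\|_{L,*}^2+C\tau_0^8e^{-2\tau_0}.
\]
Let $u_0$ be any element of the relatively open set $\{u_0\in\fX_0:\|u_0-p_0\|_{L,*}<e^{-\tau_0}\}$. Then $\|u(1)-p_0\|_{L,*}\le C\tau_0^4e^{-\tau_0}$. At $t=1$, the quantities $\tau-\tau_0$, $\eta$ and $\mathcal Q$ are therefore small if $\tau_0$ is large. So $u(1)\in\mathcal O$.

\emph{Step 4: oscillation.} Suppose that $u(t)$ converges weakly. Then $r(t)$ and $\eta(t)$ converge.

If $\lim r>0$, then $\tau$ has a finite limit. By (a) and \eqref{ode}, one of $\dot\tau,\dot\eta$ eventually has a fixed sign and stays away from zero. This is impossible, so $\tau\to+\infty$.

For large $n$, we have $\dot\tau\ge0$ at the first time $\tau$ reaches $2\pi n+\pi/8$. By (c), $\eta<-1/4$ at that time. In the same way, $\eta>1/4$ when $\tau$ first reaches $2\pi n+9\pi/8$. This contradicts the convergence of $\eta$. \hfill$\square$

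\appendix
\section{Useful tools}

The first lemma is due to Stampacchia; see \cite[Chapter II, Lemma B.1]{KiS}.

\begin{lemma}\label{stamp}
Let $M:[0,+\infty)\to[0,+\infty)$ be nonincreasing, and let $H>0$. If $M(l)\le H^6(l-k)^{-6}M(k)^2$ for all $l>k\ge0$, then $M(4HM(0)^{1/6})=0$.
\end{lemma}

\begin{lemma}\label{ell}
If $|D|\ge\kappa_0/2$ and $B=A_L+1_D$, then $\|z\|_{\cH^1}\le C\|z\|_B$ and $\|z\|_\infty\le C\|Bz\|_2$. Moreover, $\|\bP z\|_\infty\le C\|A_Lz\|_2$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{poin} and $|\overline z|\,|D|^{1/2}\le\|z\|_{L^2(D)}+\|\bP z\|_2$. For $k\ge0$, testing with $(z-k)^+$ and using \eqref{markov} gives
\[
\|(z-k)^+\|_6\le C\|Bz\|_2\,|\{z>k\}|^{1/3}.
\]
Lemma \ref{stamp}, applied to $z$ and $-z$, proves the second bound. For the third, take $D=X$ and use $\|\bP z\|_2\le C\|A_Lz\|_2$.
\end{proof}

\begin{lemma}\label{interp}
For $y\in\cH^1$, we have $\|y\|_2\le C\|y\|_*^{1/3}\|y\|_{\cH^1}^{2/3}$.
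\end{lemma}

\begin{proof}
Let $\tilde y\in H^1(\Omega)$ be the harmonic extension of $y_\Gamma$. For small $\rho>0$, put
\[
\chi_\rho=(1-\dist(\cdot,\Gamma)/\rho)^+,\qquad z=(y_\Omega+\chi_\rho(\tilde y-y_\Omega),\,y_\Gamma)\in\cH^1_0 .
\]
On the layer of width $\rho$ along $\Gamma$, the $L^2$-norm of a function is at most $C\rho^{1/2}$ times its $H^1(\Omega)$-norm. Hence $\|y-z\|_2\le C\rho^{1/2}\|y\|_{\cH^1}$ and $\|z\|_{\cH^1}\le C\rho^{-1/2}\|y\|_{\cH^1}$. From $\|y\|_2^2=(y,z)+(y,y-z)$ we obtain
\[
\|y\|_2^2\le C\rho^{-1/2}\|y\|_*\|y\|_{\cH^1}+C\rho\|y\|_{\cH^1}^2 .
\]
Take $\rho=c(\|y\|_*/\|y\|_{\cH^1})^{2/3}$.
\end{proof}

\begin{lemma}\label{res}
Let $y\in\cL^2$ have zero mean, and put $z_L=A_L^{-1}y$. For $0\le L<L'$,
\[
\fa_{L'}(z_{L'}-z_L)\le C(L'-L)\|y\|_2^2 .
\]
\end{lemma}

\begin{proof}
Put $n_L=[z_L]/L$ for $L>0$, and let $n_0$ be the normal derivative of the bulk component of $z_0$. The $\cH^2$-regularity result \cite[Theorem 3.3]{KL} gives $\|n_0\|_{L^2(\Gamma)}\le C\|y\|_2$. The weak formulation (Green's formula if $L=0$) shows that
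\[
\fa_{L'}(z_{L'}-z_L,\zeta)=\Big(1-\frac L{L'}\Big)\int_\Gamma n_L[\zeta]\qquad\text{for all }\zeta\in\cH^1 .
\]
Since $\|[\zeta]\|_{L^2(\Gamma)}^2\le L'\fa_{L'}(\zeta)$, we get
\[
\fa_{L'}(z_{L'}-z_L)\le(L'-L)\|n_L\|_{L^2(\Gamma)}^2 .
\]
For the pair $(0,L)$ this gives $L\|n_L\|_{L^2(\Gamma)}^2\le\fa_L(z_L-z_0)\le L\|n_0\|_{L^2(\Gamma)}^2$. The claim follows.
\end{proof}

\end{document}
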